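\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CstarU}{\mathrm{C}^*_\mathrm{u}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Uniform Roe algebras and nonnegative matrices]
{Approximation properties for uniform Roe algebras via nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a metric space with bounded geometry. A theorem of Sako states that property A of $X$ is equivalent to each of nuclearity, exactness and local reflexivity of the uniform Roe algebra $\CstarU(X)$, and to the operator norm localization property. We give a short and elementary proof. When property A fails, separating two finite-dimensional convex sets produces matrices with nonnegative entries whose norms cannot be localized. From these we write down one element of $\CstarU(X) \otimes_{\min} \CstarU(X)$ that rules out both exactness and local reflexivity.
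\end{abstract}

\maketitle

\section{Introduction}

Amenability of a discrete group can be read off from its reduced C$^*$-algebra. In coarse geometry, the part of amenability is played by Yu's property A \cite{Yu}, and that of the group algebra by the uniform Roe algebra $\CstarU(X)$. Skandalis, Tu and Yu showed that this algebra is nuclear precisely when $X$ has property A \cite[Theorem 5.3]{STY}. For general C$^*$-algebras, exactness and local reflexivity are much weaker than nuclearity. Sako discovered that for uniform Roe algebras they are not. Our aim is a short proof of his theorem.

\begin{theorem}[Sako {\cite[Theorem 1.1]{Sako}}]\label{thm:main}
Let $X$ be a metric space with bounded geometry. Each of the following statements implies the others.
\begin{enumerate}
\item $X$ has property A.
\item $\CstarU(X)$ is nuclear.
\item $\CstarU(X)$ is exact.
\item $\CstarU(X)$ is locally reflexive.
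\item $X$ has the operator norm localization property.
\end{enumerate}
\end{theorem}

Passing from (1) to the other conditions is standard, and the difficulty lies in coming back. For groups, the implication from (3) to (1) goes back to Ozawa \cite{Ozawa}. Brodzki, Niblo and Wright extended it to spaces that embed uniformly into a group \cite{BNW}.

Two proofs of the general case are known to us. Sako deduces (5) from (4) by means of Tomita--Takesaki theory, Arveson's extension theorem and a convexity argument of Connes. He then applies his earlier theorem that (5) implies (1) \cite{SakoONL}. Nishikawa \cite{Nishikawa} found a considerably shorter proof, as part of a more general result on group actions. It starts from the noncompact ghost operator of Roe and Willett \cite{RW}, whose construction also rests on \cite{SakoONL}. It then perturbs eigenvectors of the ghost to make their Radon--Nikodym derivatives bounded, forms a state on an ultrapower of the Hilbert--Schmidt class, and approximates that state by vector states.

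The present proof works with one operator and has no use for Radon--Nikodym derivatives, ultrapowers or approximation of states. If property A fails, we find a symmetric matrix $b$ with \emph{nonnegative entries} whose norm is not seen locally. We split it along matchings as $b = \sum a_i$, let $v_i$ be the $0$--$1$ matrix of the $i$-th matching, and put
\[ T = \sum_i a_i \otimes v_i . \]
On the diagonal of $X \times X$, the operator $T$ is a copy of $b$. Because $b$ is nonnegative, the powers of $T$ are dominated entrywise by those of $b$. These two facts show that a suitable function of $T$ contradicts both (3) and (4). The whole argument is in Section \ref{sec:core}. It does not assume the results of \cite{SakoONL} or \cite{RW}; the implication from (5) to (1) comes out along the way. Section \ref{sec:prelim} contains only standard material, with proofs included for completeness.

Several ingredients are borrowed. The diagonal of $X \times X$ is central in \cite{Sako}. Nishikawa observed that it suffices to test tensor exactness on the ghost ideal. He also tensors a weighted translation with an unweighted one and compares vectors with their pointwise norms, and $T$ is an operator version of that device. Making ghosts by functional calculus from a block diagonal operator is the method of \cite{RW}, and a spectral obstruction to exactness in a tensor product appears already in \cite{Wassermann}. Matrices like our $b$ can also be obtained from Elek's theorem on uniform local amenability \cite{Elek} and a Cheeger inequality; see \cite[Section 3]{DT} and \cite[Section 2]{FLZ}, which build on \cite{BNSWW, RW}. We get them directly from the failure of property A by convex duality. A related duality, for linear programs, is studied in \cite{BN}.

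\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
As in \cite{Sako}, the metric $d$ of $X$ may take the value $\infty$. We write $N(x;R)$ for the closed ball of radius $R$ about $x$. Throughout, $X$ has \emph{bounded geometry}: $N_R := \sup_x \sharp N(x;R)$ is finite for all $R$. The projection of $\ell_2(X)$ onto $\ell_2(Y)$ is $P_Y$, and $\N = \{1,2,\dots\}$.

An operator $a$ on $\ell_2(X)$ is identified with its matrix $a_{x,y} = \langle a\delta_y, \delta_x\rangle$. We call it \emph{nonnegative} if all its entries are. It has \emph{propagation at most $R$} if $a_{x,y} = 0$ for $d(x,y) > R$, and $E_R$ is the space of such operators. By the Schur test, a matrix of propagation at most $R$ with bounded entries belongs to $E_R$, and
\begin{equation}\label{eq:schur}
\|a\| \le N_R \sup_{x,y} |a_{x,y}| .
\end{equation}
Tensor products of C$^*$-algebras are minimal, and ideals are closed and two-sided.

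\subsection{Property A}

\begin{definition}[\cite{Yu}]
The space $X$ has \emph{property A} if, given $R, \epsilon > 0$, one can find $S > 0$ and finite sets $A_x \subset N(x;S) \times \N$ containing $(x,1)$ such that $\sharp(A_x \bigtriangleup A_y) < \epsilon\, \sharp(A_x \cap A_y)$ whenever $d(x,y) \le R$.
\end{definition}

By an \emph{$(R,\theta,S)$-kernel} on $Y \subset X$ we mean a real symmetric positive semidefinite matrix $k$ indexed by $Y$, of propagation at most $S$, such that
\begin{equation}\label{eq:kernel}
k_{x,x} \le 1 \ \text{ for all } x, \qquad k_{x,y} \ge \theta \ \text{ whenever } 0 < d(x,y) \le R .
\end{equation}
All entries of such a matrix lie in $[-1,1]$. The next lemma is due to Higson and Roe \cite{HR} and Tu \cite{Tu}. We recall the proof, to make clear that infinite distances do no harm.

\begin{lemma}\label{lem:A}
Property A is equivalent to each of the following.
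\begin{enumerate}
\item[(a)] For all $R, \epsilon > 0$ there are $S$ and real unit vectors $\xi_x \in \ell_2(N(x;S))$ with $\|\xi_x - \xi_y\| < \epsilon$ whenever $d(x,y) \le R$.
\item[(b)] For all $R > 0$ and $0 < \theta < 1$ there is an $(R,\theta,S)$-kernel on $X$ for some $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given Yu's sets, let $\xi_x(z) = (\sharp(A_x \cap (\{z\} \times \N))/\sharp A_x)^{1/2}$. Then
$\|\xi_x - \xi_y\|^2 \le \|\xi_x^2 - \xi_y^2\|_1 \le 2\,\sharp(A_x \bigtriangleup A_y)/\sharp A_x$, which gives (a). Conversely, given (a), take $M = N_S/\epsilon$ and $A_x = \{(z,i) \in N(x;S) \times \N \mid i \le 1 + M\xi_x(z)^2\}$. Then $\sharp A_x \ge M$, and $\sharp(A_x \bigtriangleup A_y) \le M\|\xi_x^2 - \xi_y^2\|_1 + 2N_S \le 4\epsilon M$ for $d(x,y) \le R$. This gives property A.

To get (b) from (a), put $k_{x,y} = \langle \xi_x, \xi_y \rangle$. Given $k$ as in (b), raise its diagonal entries to $1$. It is a bounded positive operator by \eqref{eq:schur}, and the unit vectors $k^{1/2}\delta_x$ satisfy $\|k^{1/2}\delta_x - k^{1/2}\delta_y\|^2 \le 2 - 2\theta$ for $d(x,y) \le R$. Approximating $k^{1/2}$ in norm by a real polynomial in $k$ and normalizing the columns gives (a).
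\end{proof}

\subsection{Uniform Roe algebra}
The \emph{uniform Roe algebra} $\A = \CstarU(X)$ is the norm closure of $\bigcup_R E_R$. Its \emph{ghost ideal} is
\[ \G = \{ a \in \A \mid \|a\delta_x\| \to 0 \text{ as } x \to \infty \}, \]
where $x \to \infty$ means that $x$ leaves every finite set. Clearly $\G$ is a closed left ideal. It is a right ideal because $\|ac\delta_x\| \le \|c\| \sum_{y \in N(x;R)} \|a\delta_y\|$ for $c \in E_R$.

\subsection{Operator norm localization property}
This property was introduced in \cite{CTWY}. We use the formulation that is taken as the definition in \cite{Sako}; it agrees with the original one by \cite[Proposition 3.1]{SakoONL}.

\begin{definition}
The space $X$ has the \emph{operator norm localization property} if, given $0 < \kappa < 1$ and $R > 0$, one can find $S$ such that each $a \in E_R$ satisfies $\|a\eta\| \ge \kappa\|a\|$ for some unit vector $\eta$ with $\diam \supp \eta \le S$.
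\end{definition}

One well-known argument covers the two easy implications (cf.\ \cite{STY, BNSWW, SakoONL}).

\begin{lemma}\label{lem:easy}
If $X$ has property A, then $\A$ is nuclear and $X$ has the operator norm localization property.
\end{lemma}

\begin{proof}
Take $S$ and $\xi_x$ as in Lemma \ref{lem:A}(a), and let $f_z$ be multiplication by $x \mapsto \xi_x(z)$. The algebra $D = \prod_z \B(\ell_2(N(z;S)))$ is a finite direct sum of matrix algebras over commutative C$^*$-algebras, so it is nuclear. Define unital completely positive maps $\Theta \colon \A \to D$ and $\Psi \colon D \to E_{2S} \subset \A$ by
\[ \Theta(a) = (P_{N(z;S)} a P_{N(z;S)})_z, \qquad \Psi((a_z)_z) = \sum_z f_z a_z f_z . \]
The entries of $\Psi\Theta(a)$ are $\langle \xi_x, \xi_y \rangle a_{x,y}$, so $\|a - \Psi\Theta(a)\| \le N_R \epsilon \|a\|$ for $a \in E_R$ by \eqref{eq:schur}. Thus $\id_\A$ approximately factors through nuclear algebras, and $\A$ is nuclear. Moreover $\sup_z \|aP_{N(z;S)}\| \ge \|\Theta(a)\| \ge (1 - N_R\epsilon)\|a\|$ for $a \in E_R$, which localizes the norm.
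\end{proof}

\subsection{Local reflexivity}
For an ideal $K$ of a C$^*$-algebra $B$, with quotient map $q$, and for a C$^*$-algebra $C$, consider the equality
\begin{equation}\label{eq:exact}
\ker\bigl(q \otimes \id \colon B \otimes C \to (B/K) \otimes C\bigr) = K \otimes C .
\end{equation}
The algebra $C$ is \emph{exact} if \eqref{eq:exact} holds for all $B$ and $K$. The algebra $B$ is \emph{locally reflexive} if the inclusion of each finite-dimensional operator system $V \subset B^{**}$ is a point-weak$^*$ limit of contractive completely positive maps $\Phi_\iota \colon V \to B$. We take from the general theory that nuclear C$^*$-algebras are both exact and locally reflexive; see \cite{EH} and \cite[Chapters 3 and 9]{BO}.

\begin{lemma}[Effros--Haagerup \cite{EH}]\label{lem:EH}
If $B$ is locally reflexive, then \eqref{eq:exact} holds for all $K$ and $C$.
\end{lemma}

\begin{proof}
Let $p \in B^{**}$ be the central projection with $K^{**} = (1-p)B^{**}$, so that $a \mapsto pa$ embeds $B/K$ in $B^{**}$. Let $\phi$ be a functional on $B \otimes C$ of norm at most $1$ that vanishes on $K \otimes C$. For a finite sum $t = \sum a_i \otimes c_i$, choose maps $\Phi_\iota$ for an operator system containing the elements $pa_i$. Each $\phi(\,\cdot \otimes c_i) \in B^*$ annihilates $K$, so it takes the same value at $a_i$ and at $pa_i$. Hence
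\[ |\phi(t)| = \lim_\iota \Bigl|\phi\Bigl(\sum \Phi_\iota(pa_i) \otimes c_i\Bigr)\Bigr| \le \Bigl\|\sum pa_i \otimes c_i\Bigr\| = \|(q \otimes \id)(t)\| . \]
By continuity $\phi$ vanishes on $\ker(q \otimes \id)$, and the Hahn--Banach theorem gives \eqref{eq:exact}.
\end{proof}

\section{Uniform Roe algebra of a space without property A}\label{sec:core}

In this section we assume that $X$ does not have property A. Our goal is Theorem \ref{thm:tensor}, which says that \eqref{eq:exact} fails for $B = C = \A$ and $K = \G$. By Lemma \ref{lem:A}, we can fix $R > 0$ and $0 < \theta < 1$ such that $X$ carries no $(R,\theta,S)$-kernel for any $S$.

\subsection{Nonnegative matrices whose norms are not localized}

\begin{lemma}\label{lem:dual}
For every $n \in \N$ there is a nonnegative symmetric matrix $c \in E_R$, with finitely many nonzero entries and $\|c\| = 1$, such that
\[ \|c^j\eta\| \le \theta^j\|\eta\| \qquad \text{whenever } 1 \le j \le n \text{ and } \diam \supp \eta \le n . \]
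\end{lemma}

\begin{proof}
Put $S = n + 2nR$. Some finite set $V \subset X$ carries no $(R,\theta,S)$-kernel. Otherwise, kernels on the finite subsets, extended by zero, would have a cluster point in $[-1,1]^{X \times X}$, and this would be such a kernel on $X$.

So, among real symmetric matrices on $V$, the convex cone of positive semidefinite matrices of propagation at most $S$ is disjoint from the convex set defined by \eqref{eq:kernel}. Separating them, we get a real symmetric $h \ne 0$ with $\Tr(hk) \ge 0$ on the cone and $\Tr(hk) \le 0$ on the second set. In the second set we are free to lower diagonal entries, to raise entries with $0 < d(x,y) \le R$, and to change all other entries at will. This forces $h = m - w$, where $m$ is a nonnegative diagonal matrix and $w \in E_R$ is nonnegative with zero diagonal. Now test $h$ against the matrix with $1$ on the diagonal and $\theta$ elsewhere, and against the matrices $[f(x)f(y)]_{x,y}$. We obtain
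\begin{equation}\label{eq:dual}
\sum_x m_{x,x} \le \theta \sum_{x,y} w_{x,y}, \qquad
\langle wf, f \rangle \le \langle mf, f \rangle \quad (f \text{ real},\ \diam \supp f \le S).
\end{equation}

If $m_{x,x} = 0$ and $0 < d(x,y) \le R$, then taking $f = t\delta_x + \delta_y$ with $t \to \infty$ shows $w_{x,y} = 0$. We may therefore delete such points $x$ from $V$ and assume that $m$ is invertible; $V$ stays nonempty since $h \ne 0$. Let $c_0 = m^{-1/2} w m^{-1/2}$. The first inequality in \eqref{eq:dual} gives $\|c_0\| \ge 1/\theta$, using the vector $(\sqrt{m_{x,x}})_x$. The second gives $|\langle c_0 f, f \rangle| \le \langle c_0|f|, |f| \rangle \le \|f\|^2$ whenever $\diam \supp f \le S$. Hence $c = c_0/\|c_0\|$, extended by zero to $X$, satisfies $\|P_Y c P_Y\| \le \theta$ whenever $\diam Y \le S$.

Finally, for $\eta$ and $j$ as in the statement, let $Y$ be the closed $nR$-neighborhood of $\supp \eta$. Then $\diam Y \le S$ and $c^j\eta = (P_Y c P_Y)^j\eta$.
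\end{proof}

\subsection{Making the supports disjoint}

\begin{lemma}\label{lem:blocks}
There are disjoint finite sets $V_n \subset X$ and nonnegative symmetric contractions $b_n \in E_R$ supported on $V_n \times V_n$ such that $\|b_n\| \to 1$ and
\[ \|b_n^j\delta_x\| \le \theta^j \qquad (x \in X,\ 1 \le j \le n). \]
\end{lemma}

\begin{proof}
Suppose that $V_1, \dots, V_{n-1}$ have been chosen, and let $F$ be their union. Pick $l \ge n$ with $\theta^l \sqrt{\sharp F} \le 1/n$, and let $c$ be given by Lemma \ref{lem:dual} for $l$. Take a unit vector $\xi$ with $c\xi = \pm\xi$. Then $|\xi(x)| = |\langle \xi, c^l\delta_x \rangle| \le \theta^l$ for all $x$, so $\|P_F\xi\| \le 1/n$. The matrix $b_n = (1 - P_F)c(1 - P_F)$ is supported on $V_n \times V_n$ for a finite set $V_n$ disjoint from $F$, and $\|b_n\| \ge |\langle b_n\xi, \xi \rangle| \ge 1 - 2/n$. Since $0 \le b_n \le c$ entrywise, $\|b_n^j\delta_x\| \le \|c^j\delta_x\| \le \theta^j$ for $j \le n$.
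\end{proof}

Let $b = \bigoplus_n b_n$, extended by zero to $X$. It is a nonnegative symmetric element of $E_R$, and for each $j \in \N$,
\begin{equation}\label{eq:decay}
\|b^j\delta_x\| \le \theta^j \quad \text{for all but finitely many } x \in X .
\end{equation}

\subsection{An element of the minimal tensor product}

Let $q \colon \A \to \A/\G$ be the quotient map.

\begin{theorem}\label{thm:tensor}
If $X$ does not have property A, then the kernel of $q \otimes \id \colon \A \otimes \A \to (\A/\G) \otimes \A$ is strictly larger than $\G \otimes \A$.
\end{theorem}

\begin{proof}
There are countably many sets $\{x,y\}$ with $b_{x,y} \ne 0$, and each meets at most $2N_R$ others. Color them greedily with finitely many colors $i(x,y)$ so that distinct sets of the same color are disjoint. Let $v_i$ be the matrix with entry $1$ at $(x,y)$ if $\{x,y\}$ has color $i$, and $0$ otherwise. Let $a_i$ be the entrywise product of $b$ and $v_i$. Both are self-adjoint elements of $E_R$. Moreover $\|v_i\| \le 1$ and $v_{i(x,y)}\delta_y = \delta_x$. Define
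\[ T = \sum_i a_i \otimes v_i \in \A \otimes \A . \]
This is a self-adjoint operator on $\ell_2(X) \otimes \ell_2(X)$. As a matrix over the first factor, it has the operator entries $T_{x,y} = b_{x,y}\, v_{i(x,y)}$, read as $0$ when $b_{x,y} = 0$.

We need two properties of $T$. First, $T(\delta_y \otimes \delta_y) = \sum_x b_{x,y}\, \delta_x \otimes \delta_x$. In terms of the isometry $W \colon \delta_x \mapsto \delta_x \otimes \delta_x$, this says
\begin{equation}\label{eq:diag}
TW = Wb .
\end{equation}
Second, $\|T_{x,y}\| \le b_{x,y}$, and matrix multiplication gives $\|(T^j)_{x,y}\| \le (b^j)_{x,y}$. Therefore
\begin{equation}\label{eq:dom}
\|T^j(\delta_x \otimes \delta_y)\| \le \|b^j\delta_x\| \qquad (x,y \in X,\ j \in \N).
\end{equation}

Choose $\theta < \rho < 1$ and an even continuous function $g \colon \R \to [0,1]$ that vanishes on $[-\rho,\rho]$ and has $g(1) = 1$. We show that $Z = g(T)$ is the element we want.

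\smallskip
\emph{$Z$ lies in the kernel of $q \otimes \id$.}
For every $j$ we have $g(t)^2 \le (t/\rho)^{2j}$ on $\R$. So \eqref{eq:dom} and \eqref{eq:decay} give
\[ \|Z(\delta_x \otimes \delta_y)\| \le \rho^{-j}\|b^j\delta_x\| \le (\theta/\rho)^j \]
for all but finitely many $x$. Thus $\|Z(\delta_x \otimes \delta_y)\| \to 0$ as $x \to \infty$. For $y, z \in X$, let $\omega_{z,y}$ be the functional $a \mapsto a_{z,y}$. The slice $(\id \otimes \omega_{z,y})(Z) \in \A$ sends $\delta_x$ to a vector of norm at most $\|Z(\delta_x \otimes \delta_y)\|$, so it belongs to $\G$. Hence $(\id \otimes \omega_{z,y})((q \otimes \id)(Z)) = 0$ for all $y,z$. If $\A/\G$ acts faithfully on $H$, then $(\A/\G) \otimes \A$ acts faithfully on $H \otimes \ell_2(X)$, and these slices are the matrix entries over the second factor. We conclude that $(q \otimes \id)(Z) = 0$.

\smallskip
\emph{$Z$ does not lie in $\G \otimes \A$.}
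For $a \in \G$, the operator $(a \otimes 1)W$ sends the basis vectors $\delta_x$ to the mutually orthogonal vectors $a\delta_x \otimes \delta_x$, whose norms tend to $0$. So it is compact, and so is $(a \otimes a')W$ for every $a' \in \A$. By linearity and continuity, $Z'W$ is compact for all $Z' \in \G \otimes \A$. On the other hand, $ZW = Wg(b)$ by \eqref{eq:diag}. This operator is not compact, because the blocks of $g(b)$ have norms $\|g(b_n)\| \ge g(\|b_n\|) \to 1$.
\end{proof}

\section{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:easy}, condition (1) implies (2) and (5). Condition (2) implies (3) and (4), as it does for every C$^*$-algebra. It remains to show that (3), (4) and (5) all fail when $X$ does not have property A.

In that case, Theorem \ref{thm:tensor} says that \eqref{eq:exact} is false for $B = C = \A$ and $K = \G$. So $\A$ is not exact by definition, and it is not locally reflexive by Lemma \ref{lem:EH}.

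For (5), let $R$ and $\theta$ be as in Section \ref{sec:core}. Given any $0 < \kappa < 1$, choose $j$ with $\theta^j < \kappa$. For any $S$, apply Lemma \ref{lem:dual} with $n \ge \max\{j, S\}$. The operator $c^j \in E_{jR}$ has norm $1$, yet $\|c^j\eta\| \le \theta^j < \kappa$ for every unit vector $\eta$ with $\diam \supp \eta \le S$. Hence $X$ does not have the operator norm localization property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN}
G.~C. Bell and A. Nag\'orko, \emph{Property A and duality in linear programming}, arXiv:2109.04891.

\bibitem{BNSWW}
J. Brodzki, G.~A. Niblo, J. \v{S}pakula, R. Willett and N. Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. \textbf{7} (2013), 583--603.

\bibitem{BNW}
J. Brodzki, G.~A. Niblo and N. Wright, \emph{Property A, partial translation structures, and uniform embeddings in groups}, J. Lond. Math. Soc. (2) \textbf{76} (2007), 479--497.

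\bibitem{BO}
N.~P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CTWY}
X. Chen, R. Tessera, X. Wang and G. Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. \textbf{218} (2008), 1496--1511.

\bibitem{DT}
J. Deng and G. Tian, \emph{Property A and the identification of the maximal and reduced uniform Roe algebras}, arXiv:2611.20074.

\bibitem{EH}
E.~G. Effros and U. Haagerup, \emph{Lifting problems and local reflexivity for C$^*$-algebras}, Duke Math. J. \textbf{52} (1985), 103--128.

\bibitem{Elek}
G. Elek, \emph{Uniform local amenability implies property A}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2573--2577.

\bibitem{FLZ}
B. Fu, K. Li and J. Zhang, \emph{Quasi-locality and weak containment for Roe algebras}, arXiv:2611.21255.

\bibitem{HR}
N. Higson and J. Roe, \emph{Amenable group actions and the Novikov conjecture}, J. Reine Angew. Math. \textbf{519} (2000), 143--153.

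\bibitem{Nishikawa}
H. Nishikawa, \emph{C$^*$-exactness and property A for group actions}, arXiv:2407.16130.

\bibitem{Ozawa}
N. Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 691--695.

\bibitem{RW}
J. Roe and R. Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014), 1674--1684.

\bibitem{SakoONL}
H. Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. \textbf{690} (2014), 207--216.

\bibitem{Sako}
H. Sako, \emph{Finite-dimensional approximation properties for uniform Roe algebras}, J. Lond. Math. Soc. (2) \textbf{102} (2020), 623--644; arXiv:1212.5900.

\bibitem{STY}
G. Skandalis, J.-L. Tu and G. Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

\bibitem{Tu}
J.-L. Tu, \emph{Remarks on Yu's ``property A'' for discrete metric spaces and groups}, Bull. Soc. Math. France \textbf{129} (2001), 115--139.

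\bibitem{Wassermann}
S. Wassermann, \emph{C$^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. (2) \textbf{134} (1991), 423--431.

\bibitem{Yu}
G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
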